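\documentclass[reqno,english]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}

\title[Sharp Aubin inequalities on CR and quaternionic spheres]{Sharp Aubin inequalities on CR and quaternionic spheres of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the CR sphere $\mathbb S^{2n+1}$ or the quaternionic sphere $\mathbb S^{4n+3}$, with homogeneous dimension $Q$, and let $P$ be its normalized conformally invariant operator of order $2s$. We prove that
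$$\|u\|_q^2\le \|u\|_2^2+2^{-2s/Q}\int_S u(P-1)u\,d\sigma,\qquad q=\frac{2Q}{Q-2s},$$
whenever $|u|^q$ has zero center of mass, $0<s\le1$, and $n$ exceeds an absolute constant. Both coefficients are optimal, and equality holds only for constants. The proof combines a bound on the second moments of $|u|^q$ with a spectral gap estimate.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\K$ be $\mathbb C$ or $\mathbb H$, and put $k=1$ or $k=3$ accordingly. We regard $\K^{n+1}=\R^d$, $d=(k+1)(n+1)$, as a right vector space, with $\ip\xi\eta=\sum_i\bar\eta_i\xi_i$ and $\xi\cdot\eta=\Rea\ip\xi\eta$. Its unit sphere $S$ carries the uniform probability measure $\sigma$ and has homogeneous dimension $Q=d+k-1$. For $0<s\le1$, we study the inequality
\begin{equation}\label{eq:main}
 \|u\|_q^2\le\|u\|_2^2+2^{-2s/Q}\int_S u(P-1)u\,d\sigma,\qquad q=\frac{2Q}{Q-2s},
\end{equation}
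for real functions satisfying
\begin{equation}\label{eq:center}
 \int_S\xi\,|u|^q\,d\sigma=0.
\end{equation}
Here $P$ is the conformally invariant operator of order $2s$, normalized by $P1=1$. Under $U(n+1)$, respectively $Sp(n+1)Sp(1)$, the real spherical harmonics of degree $m$ split into irreducible spaces $\mathcal H_{j,l}$ with $j\ge l\ge0$ and $j+l=m$. On $\mathcal H_{j,l}$, the operator $P$ is multiplication by
\begin{equation}\label{eq:spectrum}
 \lambda_{j,l}(s)=\frac{(\alpha+\frac s2)_j\,(\alpha'+\frac s2)_l}{(\alpha-\frac s2)_j\,(\alpha'-\frac s2)_l},
 \qquad \alpha=\frac Q4,\quad \alpha'=\frac Q4-\frac{k-1}2,
\end{equation}
where $(x)_j=x(x+1)\cdots(x+j-1)$. In particular, the first positive eigenvalue of $P-1$ is $q-2$, and it belongs to the linear functions. We write $H^s$ for the form domain of $P$.

When $s=1$, $P$ is a multiple of the conformal sub-Laplacian. When $s<1$, it is nonlocal. Without the condition \eqref{eq:center}, the sharp Sobolev inequality is
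\begin{equation}\label{eq:sobolev}
 \|u\|_q^2\le\int_S uPu\,d\sigma,\qquad u\in H^s.
\end{equation}
On the CR sphere it is due to Jerison and Lee \cite{JL} for $s=1$ and to Frank and Lieb \cite{FL} for all orders. On the quaternionic sphere it is due to Ivanov, Minchev and Vassilev \cite{IMV} for $s=1$ and to Christ, Liu and Zhang \cite{CLZ} for $2s\le Q-4$, a range that contains ours.

Aubin \cite{Aubin} discovered that, on the round sphere $\mathbb S^N$, a vanishing center of mass improves the Sobolev constant by any factor larger than $2^{-2/N}$, at the cost of a large lower order term. Chang and Yang \cite{CY} obtained a smaller improvement at no such cost. The sharp problem asks whether the full factor and the optimal lower order term can be had at the same time.

For the exponential endpoint, this is the Chang--Yang conjecture. It was proved on $\mathbb S^2$ by Gui and Moradifam \cite{GM} and on $\mathbb S^N$ by Gui, Li, Wei and Ye \cite{GLWY}. All critical points were then classified by Gui, Hu, Li, Wei, Xie and Ye \cite{GHLWXY}. For the Sobolev inequality on $\mathbb S^N$, Frank, Jin, Wang and Xiong \cite{FJWX} reached the factor $2^{-2/N}$ with a finite lower order term, and Wei, Yan and Ye \cite{WYY} obtained both optimal constants. A second proof is given by Wei and Yan \cite{WY}.

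On the CR sphere, Yan \cite{Yan} proved the almost sharp inequality for integral and fractional orders, and Chen and Lu \cite{CL} settled the exponential endpoint. The closest result to ours is the recent paper \cite{CR}, which proves \eqref{eq:main} for the CR sub-Laplacian. In the quaternionic contact setting, almost sharp first order inequalities were obtained by Ren and Yang \cite{RY}. To our knowledge, \eqref{eq:main} has remained open for every $s<1$ on the CR sphere and for every $s$ on the quaternionic sphere. We prove it in all these cases when the dimension is large.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $\K\in\{\mathbb C,\mathbb H\}$, $n\ge n_0$ and $0<s\le1$. Then \eqref{eq:main} holds for every $u\in H^s$ satisfying \eqref{eq:center}, with equality if and only if $u$ is constant. Neither coefficient on the right of \eqref{eq:main} can be lowered, even if the other one is increased.
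\end{theorem}

\begin{remark}
For $\K=\mathbb H$ and $s=1$, the inequality reads
\[
 \|u\|_{\frac{2n+3}{n+1}}^2\le\|u\|_2^2+\frac{2^{-1/(2n+3)}}{4n(n+1)}\int_{\mathbb S^{4n+3}}|\nabla_Hu|^2\,d\sigma,
\]
where $\nabla_H$ is the horizontal part of the round gradient.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} does not settle the problem in every dimension. The threshold $n_0$ is independent of $s$, but we have not computed it. The cases $n<n_0$, the orders $s>1$ and the octonionic sphere are not covered.
\end{remark}

The proof studies the limit $\mu$ of the densities $|u|^q$ along a minimizing sequence. Following the scheme used for the exponential problem in \cite{GLWY,GHLWXY}, we first bound the largest eigenvalue of the second moment matrix $M$ of $\mu$, and then use a spectral gap. Here, however, the Lagrange multiplier of \eqref{eq:center} need not vanish. To bound $M$, we apply \eqref{eq:sobolev} to the positive and negative parts of a linear function, a device taken from \cite[Lemma 2.1]{WY}. The main point is to cut first in the direction of the multiplier, where the Kazdan--Warner identity allows us to absorb it. In the second step we use conformal variations corrected by linear functions, as in \cite{WYY}, and sum over the coordinates, as in \cite{FL}. No regularity or compactness of minimizers is needed.

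Section \ref{sec:identities} collects the properties of the quadratic form and derives the first and second variation formulas. The eigenvalues of $M$ are estimated in Section \ref{sec:moments}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{The quadratic form and integral identities}\label{sec:identities}

Throughout the paper, $C$ denotes an absolute constant, and
\begin{equation}\label{eq:notation}
 \kappa=\frac{2s}Q=\frac{q-2}q,\qquad \eps=2^\kappa-1,\qquad \D(u)=\int_S u(P-1)u\,d\sigma.
\end{equation}
Thus $\kappa/2\le\eps\le\kappa$ and $2\kappa\le q-2\le4\kappa$. For a matrix $A$, we write $\|A\|$ for the operator norm and $|A|$ for the Hilbert--Schmidt norm. Let $R_0=I,R_1,\dots,R_k$ be the orthogonal maps of $\R^d$ given by right multiplication by the standard units of $\K$.

\subsection{The carr\'e du champ}
The Funk--Hecke formulas of \cite{FL,CLZ} state that, for $Y\in\mathcal H_{j,l}$ and $\Rea z>0$,
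\begin{equation}\label{eq:funk}
 \int_S|1-\ip\xi\eta|^{z-\frac Q2}Y(\eta)\,d\sigma(\eta)=c(z)\lambda_{j,l}(-z)Y(\xi),
 \qquad c(z)=\frac{\Gamma(\frac d2)\Gamma(z)}{\Gamma(\alpha+\frac z2)\Gamma(\alpha'+\frac z2)}.
\end{equation}
Consequently,
\[
 \frac12\iint(Y(\xi)-Y(\eta))^2|1-\ip\xi\eta|^{z-\frac Q2}\,d\sigma d\sigma=c(z)\bigl(1-\lambda_{j,l}(-z)\bigr)\|Y\|_2^2.
\]
Since $|\xi-\eta|^2\le2|1-\ip\xi\eta|$, this identity continues analytically to $\Rea z>-1$. For $0<s<1$ we have $c(-s)<0$, and hence
\begin{equation}\label{eq:jump}
 \D(u)=\frac12\iint(u(\xi)-u(\eta))^2K(\xi,\eta)\,d\sigma d\sigma,
 \qquad K=|c(-s)|^{-1}|1-\ip\xi\eta|^{-s-\frac Q2}.
\end{equation}
The truncations of $K$ are diagonal on the spaces $\mathcal H_{j,l}$, so monotone convergence gives \eqref{eq:jump} for all $u\in L^2$. For a Lipschitz function $\psi$, define
\[
 \CC(\psi)(\xi)=\frac12\int_S(\psi(\eta)-\psi(\xi))^2K(\xi,\eta)\,d\sigma(\eta).
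\]
For $s=1$, put $\CC(\psi)=|\nabla_H\psi|^2/((2\alpha-1)(2\alpha'-1))$, so that again $\D(\psi)=\int\CC(\psi)\,d\sigma$. In both cases, $\CC(\psi)$ is bounded, multiplication by $\psi$ is bounded on $H^s$, and $\D(|u|)\le\D(u)$. Moreover, $\CC(\Phi\circ\psi)\le\operatorname{Lip}(\Phi)^2\CC(\psi)$.

\begin{lemma}\label{lem:form}
Let $u\in H^s$, and let $\D(\cdot,\cdot)$ be the bilinear form of $\D$. For Lipschitz $\psi$,
\begin{equation}\label{eq:ims}
 \D(u\psi)\le\D(u,u\psi^2)+\int_S\CC(\psi)u^2\,d\sigma.
\end{equation}
For a polynomial $\psi$,
\begin{equation}\label{eq:cs}
 \Bigl(\int_S u^2(P-1)\psi\,d\sigma\Bigr)^2\le4\,\D(u)\int_S\CC(\psi)u^2\,d\sigma.
\end{equation}
\end{lemma}
\begin{proof}
For $s<1$, formula \eqref{eq:jump} gives
\[
 \D(u\psi)-\D(u,u\psi^2)=\frac12\iint u(\xi)u(\eta)(\psi(\xi)-\psi(\eta))^2K\,d\sigma d\sigma,
\]
and \eqref{eq:ims} follows from $2u(\xi)u(\eta)\le u(\xi)^2+u(\eta)^2$. The integral on the left of \eqref{eq:cs} is $\D(u^2,\psi)$ when $u$ is a polynomial. Factor $u(\xi)^2-u(\eta)^2$, apply the Cauchy--Schwarz inequality, and conclude by density. For $s=1$, both statements follow from the product rule.
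\end{proof}

The dimension enters through the following bounds.

\begin{lemma}\label{lem:carre}
For every orthonormal basis $\{f\}$ of $\R^d$ and every unit vector $e$,
\begin{equation}\label{eq:linear}
 \sum_f\CC(f\cdot\xi)=q-2,\qquad \CC(e\cdot\xi)\le\frac{C\kappa}Q.
\end{equation}
For every symmetric traceless matrix $A$,
\begin{equation}\label{eq:quadratic}
 \CC(A\xi\cdot\xi)\le\frac{C\kappa}Q\Bigl(\sum_{i=0}^k|AR_i\xi|^2+\frac{|A|^2}{Q^2}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
For polynomials, $\CC(\psi)=\psi(P-1)\psi-\frac12(P-1)\psi^2$. This gives the identity in \eqref{eq:linear}. It also shows that $\CC(\psi)$ is continuous in $s$, so we may assume $s<1$.

Fix $\xi$ and write $z=\eta-\xi=z_0+z_1$, with $z_0\in\xi\K$ and $z_1\perp\xi\K$. Then $|z_0|=|1-\ip\eta\xi|$ and $|z_1|^2\le2|z_0|$. Given $z_0$, the vector $z_1$ is uniformly distributed on a sphere in a space of dimension $h=d-k-1$. By the identity in \eqref{eq:linear} and by \eqref{eq:funk},
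\[
 \int_S|z|^2K\,d\sigma(\eta)=2(q-2),\qquad
 \int_S|z_0|^2K\,d\sigma(\eta)=\frac{c(2-s)}{|c(-s)|}=\frac{s(1-s)}{(\alpha-\frac s2)(\alpha'-\frac s2)}\le\frac{C\kappa}Q.
\]
The mean of $(e\cdot z_1)^2$ is at most $|z_1|^2/h$, which proves the bound in \eqref{eq:linear}.

Next,
\[
 A\eta\cdot\eta-A\xi\cdot\xi=2A\xi\cdot z+Az_0\cdot(z_0+2z_1)+Az_1\cdot z_1.
\]
The first term is controlled by \eqref{eq:linear}. The square of the second is at most $16|z_0|^2\sum_i|AR_i\xi|^2$. Let $A'$ be the compression of $A$ to $(\xi\K)^\perp$. Since $\tr A=0$, we have $(\tr A')^2\le(k+1)|A|^2$. Thus the mean square of the third term is
\[
 |z_1|^4\,\frac{(\tr A')^2+2|A'|^2}{h(h+2)}\le\frac{C|z_0|^2|A|^2}{Q^2}.
\]
Integrating against $K$ gives \eqref{eq:quadratic}.
\end{proof}

\subsection{A minimizing sequence}
Set
\[
 \Lambda=\inf\Bigl\{\int_S uPu\,d\sigma+\eps\|u\|_2^2:\ \|u\|_q=1,\ \int_S\xi|u|^q\,d\sigma=0\Bigr\}.
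\]
The constant function gives $\Lambda\le2^\kappa$, and \eqref{eq:main} is the assertion that $\Lambda=2^\kappa$.

Let $u_i\ge0$ be any minimizing sequence. The embedding $H^s\subset L^2$ is compact by \eqref{eq:spectrum}. After passing to a subsequence, $u_i\to u$ weakly in $H^s$ and strongly in $L^2$, and $u_i^q\sigma$ converges weakly to a probability measure $\mu\ge u^q\sigma$ with $\int\xi\,d\mu=0$. We use the notation
\[
 \nu=u^2\sigma,\qquad L=\nu(S)\le1,\qquad M=\int_S\xi\xi^{\mathsf T}d\mu,\qquad T=\int_S\xi\xi^{\mathsf T}d\nu.
\]
For Lipschitz functions $\phi,\psi$, define
\[
 \E(\phi,\psi)=\lim_i\int_S(u_i\phi)P(u_i\psi)\,d\sigma,\qquad \E(\psi)=\E(\psi,\psi),
\]
where the limit is taken along a fixed free ultrafilter. By \eqref{eq:sobolev}, the inequality $P\ge1$, and \eqref{eq:ims},
\begin{equation}\label{eq:E}
 \max\Bigl\{\|\psi\|_{L^q(\mu)}^2,\int_S\psi^2d\nu\Bigr\}\le\E(\psi)\le\E(1,\psi^2)+\int_S\CC(\psi)\,d\nu.
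\end{equation}
We shall combine this with H\"older's inequality in the form
\begin{equation}\label{eq:holder}
 \|\psi\|_{L^q(\mu)}^2\ge p^{-\kappa}\int_S\psi^2d\mu,\qquad p=\frac{(\int\psi\,d\mu)^2}{\int\psi^2d\mu}\le\mu(\psi>0),
\end{equation}
valid for $\psi\ge0$ with $\int\psi\,d\mu>0$.

Put $D=\E(1)-L$. Then
\begin{equation}\label{eq:D}
 \Lambda=D+2^\kappa L,\qquad D\ge\D(u),\qquad \Bigl|\int_S\xi\,d\nu\Bigr|\le1-L\le D.
\end{equation}
Indeed, $D\ge1-L$ follows from \eqref{eq:E}. The function $1+\frac2q(u_i^q-1)-u_i^2$ is nonnegative, has integral $1-\|u_i\|_2^2$, and has first moment $-\int\xi u_i^2\,d\sigma$. This gives the bound on $\int\xi\,d\nu$.

\begin{lemma}\label{lem:zero}
If $L=0$, then $\Lambda=2^\kappa$.
\end{lemma}
\begin{proof}
Let $t$ be a real coordinate of $\xi$ with $\int t^2d\mu>0$, and let $t_\pm=\max\{\pm t,0\}$. Let $p_\pm$ be the numbers in \eqref{eq:holder} for $\psi=t_\pm$. Then $p_++p_-\le1$. Since $\int t_+d\mu=\int t_-d\mu$, the numbers $\int t_\pm^2d\mu$ are proportional to $1/p_\pm$. By \eqref{eq:E}, Chebyshev's sum inequality and convexity,
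\[
 \E(1,t^2)\ge\sum_\pm p_\pm^{-\kappa}\int_S t_\pm^2d\mu\ge\frac{p_+^{-\kappa}+p_-^{-\kappa}}2\int_S t^2d\mu\ge2^\kappa\int_S t^2d\mu.
\]
The resulting inequality also holds if $\int t^2d\mu=0$, by \eqref{eq:E}. Summing over the coordinates gives $\Lambda=\E(1)\ge2^\kappa$.
\end{proof}

From now on we assume $L>0$. Then $\mu$ has a nonzero absolutely continuous part, so $0<M<I$. Define
\begin{equation}\label{eq:NG}
 N=I-M+\sum_{i=1}^kR_i^{\mathsf T}MR_i\ge I-M,\qquad
 G=LI+\sum_{i=0}^kR_i^{\mathsf T}TR_i-2(1+s)T.
\end{equation}

\begin{proposition}\label{prop:variation}
There is $b\in\R^d$ such that, for every Lipschitz function $\psi$,
\begin{equation}\label{eq:first}
 \E(\psi)+\eps\int_S\psi^2d\nu\le\int_S(\Lambda+b\cdot\xi)\psi^2d\mu+\int_S\CC(\psi)\,d\nu,
\end{equation}
and
\begin{equation}\label{eq:KW}
 Nb=-qs\eps\int_S\xi\,d\nu.
\end{equation}
Moreover, whenever $e,f\in\R^d$ satisfy $qMf+Ne=0$,
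\begin{equation}\label{eq:second}
\begin{aligned}
 (q-2)\int_S(\Lambda+b\cdot\xi)(f\cdot\xi)^2d\mu\le{}&\int_S\CC(f\cdot\xi)\,d\nu-s\eps\,(4Te\cdot f+Ge\cdot e)\\
 &+C|b|\,\|M\|\bigl(|e||f|+|e|^2\bigr).
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
For $e=t\hat e$ with $|\hat e|=1$, write $\hat\zeta=\ip\xi{\hat e}$ and consider the conformal map
\[
 \gamma_e(\xi)=\bigl(\xi+\hat e((\cosh t-1)\hat\zeta+\sinh t)\bigr)(\cosh t+\hat\zeta\sinh t)^{-1}.
\]
Its Jacobian is $J_e=|\cosh t+\hat\zeta\sinh t|^{-Q}$. Given $v\in H^s$, define $v_e$ by $v_e\circ\gamma_e=J_e^{-1/q}v$. This transformation preserves $\int vPv\,d\sigma$, see \cite{FL,CLZ}. It pushes $|v|^q\sigma$ forward by $\gamma_e$, and $\|v_e\|_2^2=\int J_e^\kappa v^2d\sigma$. With $\zeta=\ip\xi e$, we have
\begin{equation}\label{eq:expand}
\begin{aligned}
 \gamma_e(\xi)&=\xi+(e-\xi\zeta)+\bigl(\xi\zeta^2-\tfrac12e\zeta-\tfrac12|e|^2\xi\bigr)+O(|e|^3),\\
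 J_e^\kappa&=1-2s\,e\cdot\xi-s(|e|^2+|\zeta|^2)+2s(1+s)(e\cdot\xi)^2+O(|e|^3).
\end{aligned}
\end{equation}
The real components of $\zeta$ are $\xi\cdot R_ie$. Hence $\int(e-\xi\zeta)\,d\mu=Ne$, and the quadratic part of $\int J_e^\kappa d\nu$ is $-s\,Ge\cdot e$.

Let $\mathcal V$ be a finite dimensional space of Lipschitz functions containing the affine functions. For $(\psi,e)\in\mathcal V\times\R^d$ near $(1,0)$, put
\[
 F(\psi,e)=\E(\psi)+\eps\int_SJ_e^\kappa\psi^2d\nu,\qquad
 \Phi(\psi,e)=\int_S(1,\gamma_e(\xi))\,\psi^qd\mu.
\]
Let $F_i$ and $\Phi_i$ be the corresponding functions for $u_i$. Along a subsequence they converge to $F$ and $\Phi$ in $C^2$. Using $(u_i\psi)_e$ as a competitor, we see that $F_i\ge\Lambda$ wherever $\Phi_i=(1,0)$.

The derivative of $\Phi$ at $(1,0)$ in the affine directions is the invertible matrix $q\operatorname{diag}(1,M)$. By the inverse function theorem, every nearby solution of $\Phi=(1,0)$ is a limit of solutions of $\Phi_i=(1,0)$. Since $F(1,0)=\Lambda$, the point $(1,0)$ is a local minimum of $F$ under the constraint $\Phi=(1,0)$. Therefore it is a critical point of
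\[
 \mathcal L(\psi,e)=F(\psi,e)-\frac2q\int_S\bigl(\Lambda'+b\cdot\gamma_e(\xi)\bigr)\psi^qd\mu
\]
for some $\Lambda'\in\R$ and $b\in\R^d$. These multipliers are determined by the affine directions, so they do not depend on $\mathcal V$.

Differentiation in $\psi$ gives
\[
 \E(1,\phi)+\eps\int_S\phi\,d\nu=\int_S(\Lambda'+b\cdot\xi)\phi\,d\mu
\]
for every Lipschitz $\phi$. The choice $\phi=1$ shows that $\Lambda'=\Lambda$. The choice $\phi=\psi^2$, together with \eqref{eq:E}, gives \eqref{eq:first}. Differentiation in $e$ gives \eqref{eq:KW}.

If $qMf+Ne=0$, then $(f\cdot\xi,e)$ is tangent to the constraint. Thus the coefficient of $t^2$ in $\mathcal L(1+tf\cdot\xi,te)$ is nonnegative. By \eqref{eq:expand} and $\int\xi\,d\mu=0$, this coefficient equals
\[
\begin{aligned}
 &\E(f\cdot\xi)+\eps\,Tf\cdot f-(q-1)\int_S(\Lambda+b\cdot\xi)(f\cdot\xi)^2d\mu-s\eps\,(4Te\cdot f+Ge\cdot e)\\
 &\qquad+2\int_S(f\cdot\xi)\,b\cdot(\xi\zeta)\,d\mu-\frac2q\int_Sb\cdot(\xi\zeta^2)\,d\mu.
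\end{aligned}
\]
We bound the first two terms by \eqref{eq:first}. For the last two, we use the Cauchy--Schwarz inequality and $\int|\zeta|^2d\mu\le(k+1)\|M\||e|^2$. This proves \eqref{eq:second}.
\end{proof}

\section{Estimates for the eigenvalues of \texorpdfstring{$M$}{M}}\label{sec:moments}

In this section we show that, in large dimensions, neither $\mu$ nor $\nu/L$ has a large second moment in any direction.

\begin{proposition}\label{prop:M}
For every sufficiently small $\delta>0$ there is $n(\delta)$, independent of $s$ and of the minimizing sequence, such that for $n\ge n(\delta)$,
\[
 \|M\|\le2\delta,\qquad \|T\|\le C\delta L.
\]
\end{proposition}

We rescale the parameters by setting
\[
 B=\frac{|b|}{2^\kappa\kappa},\qquad \tau=\frac{\eps}{2^\kappa\kappa}\in\Bigl[\frac12,\log2\Bigr].
\]
For a unit vector $e$, write $t=e\cdot\xi$ and
\[
 a(e)=\int_St_+d\mu=\int_St_-d\mu\le\frac12,\qquad m(e)=\int_St^2d\mu\le2a(e).
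\]

\begin{lemma}\label{lem:median}
For every unit vector $e$,
\[
 \int_St^2d\nu\le C\Bigl((B+L)\,m(e)+\frac LQ\Bigr).
\]
\end{lemma}
\begin{proof}
Let $c$ be a median of $t$ with respect to $\mu$, so that $c^2\le2m(e)$. Each of the functions $\psi=(t-c)_\pm$ is positive on a set of $\mu$-measure at most $\frac12$. By \eqref{eq:E} and \eqref{eq:holder}, $\E(\psi)\ge2^\kappa\int\psi^2d\mu\ge\Lambda\int\psi^2d\mu$. Adding the two inequalities \eqref{eq:first} and using \eqref{eq:linear}, we obtain
\[
 \eps\int_S(t-c)^2d\nu\le|b|\int_S(t-c)^2d\mu+\frac{C\kappa L}Q\le3|b|\,m(e)+\frac{C\kappa L}Q.
\]
The lemma follows from $t^2\le2(t-c)^2+2c^2$.
\end{proof}

\subsection{Positive and negative parts}
Fix $0<\delta\le\frac14$. For the rest of this section, $o(1)$ denotes a quantity that tends to zero as $n\to\infty$, at a rate depending only on $\delta$.

Suppose that $a=a(e)\ge\delta$, and define
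\[
 m_\pm=\int_St_\pm^2d\mu,\qquad r_\pm=\frac{m_\pm}a,\qquad p_\pm=\frac a{r_\pm},\qquad
 \vartheta_\pm=\frac1{m_\pm}\int_St_\pm^2d\nu.
\]
Thus $p_\pm$ are the numbers in \eqref{eq:holder} for $t_\pm$, and $\delta\le a\le r_\pm\le1$. Put
\[
 \chi=1-\frac{t_+}{r_+}-\frac{t_-}{r_-},\qquad V=\int_S\chi^2d\mu=1-p_+-p_-,\qquad \Delta=p_--p_+,
\]
and
\[
 Z=2V+\Delta^2+\tau(\vartheta_++\vartheta_-).
\]
The quantity $Z$ vanishes in the limiting case of two equal atoms at $\pm e$.

\begin{lemma}\label{lem:parts}
If $a(e)\ge\delta$, then
\begin{equation}\label{eq:pm}
 \log\frac1{2p_\pm}+\tau\vartheta_\pm\le\beta_\pm+o(1)L,\qquad
 \beta_\pm:=\frac1{2^\kappa\kappa\,m_\pm}\int_S(b\cdot\xi)\,t_\pm^2\,d\mu,
\end{equation}
and
\begin{equation}\label{eq:Zupper}
 Z\le\beta_++\beta_-+o(1)L.
\end{equation}
If, in addition, $B$ is bounded in terms of $\delta$, then for large $n$,
\begin{equation}\label{eq:Zlower}
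 L\le6Z,\qquad \int_S\chi^2d\nu\le V+o(1)Z.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:E} and \eqref{eq:holder},
\[
 \E(t_\pm)\ge p_\pm^{-\kappa}m_\pm\ge2^\kappa\Bigl(1+\kappa\log\frac1{2p_\pm}\Bigr)m_\pm.
\]
Insert this into \eqref{eq:first}, and use $\Lambda\le2^\kappa$, $\CC(t_\pm)\le C\kappa/Q$ and $m_\pm\ge\delta^2$. This gives \eqref{eq:pm}. Since $4p_+p_-=(1-V)^2-\Delta^2$, we have $-\log(4p_+p_-)\ge2V+\Delta^2$. Adding the two inequalities \eqref{eq:pm} therefore gives \eqref{eq:Zupper}.

The function $\chi$ is a $\delta^{-1}$-Lipschitz function of $t$. By \eqref{eq:E} and \eqref{eq:first},
\[
 2^\kappa\int_S\chi^2d\nu\le(2^\kappa+|b|)V+\int_S\CC(\chi)\,d\nu,
\]
and hence $\int\chi^2d\nu\le(1+o(1))V+o(1)L$. On the other hand, $1=\chi+t_+/r_++t_-/r_-$ and $\int(t_\pm/r_\pm)^2d\nu=p_\pm\vartheta_\pm$. It follows that
\[
 L\le2\int_S\chi^2d\nu+2(\vartheta_++\vartheta_-).
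\]
For large $n$ we obtain $L\le3(V+\vartheta_++\vartheta_-)\le6Z$, and \eqref{eq:Zlower} follows.
\end{proof}

\subsection{The direction of the multiplier}
The next lemma is the main estimate.

\begin{lemma}\label{lem:direction}
If $n$ is large in terms of $\delta$ and $b\ne0$, then $a(b/|b|)<\delta$.
\end{lemma}
\begin{proof}
Let $e=b/|b|$, and suppose that $a=a(e)\ge\delta$. We have $\int t_+^3d\mu\le m_+$, and the Cauchy--Schwarz inequality gives $\int t_-^3d\mu\ge m_-r_-$. Thus $\beta_+\le B$ and $\beta_-\le-Br_-$. By \eqref{eq:pm} and $\log(2p_-)\le2p_--1\le\Delta$,
\begin{equation}\label{eq:Br}
 Br_-\le\Delta+o(1)L.
\end{equation}
In particular, $B\le2/\delta$, so \eqref{eq:Zlower} applies and $Z>0$. By \eqref{eq:Zupper},
\begin{equation}\label{eq:ZX}
 Z\le X+o(1)Z,\qquad X:=B(1-r_-).
\end{equation}
We shall reach a contradiction by proving that $X\le0.99Z+o(1)Z$.

Take the scalar product of \eqref{eq:KW} with $e$, and recall that $N\ge I-M$ and $s\le1$. This gives
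\[
 B(1-m(e))\le q\tau\int_St_-d\nu.
\]
Since $t_-=t_-^2/r_-+t_-\chi$ and $m_-=ar_-\le a$,
\[
 \int_St_-d\nu\le a\vartheta_-+\Bigl(a\vartheta_-\int_S\chi^2d\nu\Bigr)^{1/2}.
\]
Observe that $m(e)=a(r_++r_-)=(1-V)r_+r_-$. Therefore
\[
 \varrho:=\frac{1-r_-}{1-m(e)}\in[0,1].
\]
Write $x=\tau\vartheta_-$ and $y=2V$. Using \eqref{eq:Zlower}, $q=2+o(1)$ and $2\tau<\frac75$, we arrive at
\[
 X\le2\varrho a\,x+\Bigl(\frac75\varrho a\Bigr)^{1/2}\sqrt{xy}+o(1)Z.
\]
For $c_1,c_2\ge0$, we have $c_1x+c_2\sqrt{xy}\le\frac12\bigl(c_1+\sqrt{c_1^2+c_2^2}\bigr)(x+y)$. Hence
\begin{equation}\label{eq:Xxy}
 X\le\Bigl(\varrho a+\sqrt{(\varrho a)^2+\tfrac7{20}\varrho a}\Bigr)(x+y)+o(1)Z.
\end{equation}

If $\varrho a\le\frac5{12}$, the coefficient in \eqref{eq:Xxy} is at most $(5+\sqrt{46})/12<0.99$. Since $x+y\le Z$, this contradicts \eqref{eq:ZX}.

Now suppose that $\varrho a>\frac5{12}$. Then $a>\frac5{12}$ and $\varrho>\frac56$. Since $p_+\ge a$, we have $r_-=a/p_-\ge a/(1-a)>\frac57$. Moreover,
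\[
 (1-r_-)+r_-(1-r_+)=1-r_+r_-\le1-m(e)<\frac65(1-r_-).
\]
It follows that $1-r_+<\frac7{25}(1-r_-)$, that is, $r_+-r_->\frac{18}{25}(1-r_-)$. Consequently,
\[
 \Delta=\frac{a(r_+-r_-)}{r_+r_-}\ge\frac3{10}\,\frac{1-r_-}{r_-}.
\]
Together with \eqref{eq:Br}, this gives $X\le\frac{10}3\Delta^2+o(1)Z$. Since $\varrho a\le\frac12$, the coefficient in \eqref{eq:Xxy} is at most $(1+\sqrt{1.7})/2<\frac65$. Combining the two bounds with weights $\frac14$ and $\frac34$, we obtain
\[
 X\le\frac56\Delta^2+\frac9{10}(x+y)+o(1)Z\le\frac9{10}Z+o(1)Z.
\]
This again contradicts \eqref{eq:ZX}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:M}]
We take $n$ so large that $Q\ge1/\delta$ and the preceding lemmas apply. We first claim that
\begin{equation}\label{eq:Bsmall}
 B\le C\sqrt\delta\,L.
\end{equation}
We may assume $b\ne0$. For $e=b/|b|$, Lemma \ref{lem:direction} gives $m(e)<2\delta\le\frac12$. By \eqref{eq:KW}, $B\le C|\int t\,d\nu|\le CL$. Lemma \ref{lem:median} then gives $\int t^2d\nu\le C\delta L$. Hence $|\int t\,d\nu|\le C\sqrt\delta\,L$, and \eqref{eq:Bsmall} follows.

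Now let $e$ be any unit vector, and suppose that $a(e)\ge\delta$. Since $\beta_\pm\le B$, Lemma \ref{lem:parts} yields
\[
 \frac L6\le Z\le2B+o(1)L\le\bigl(C\sqrt\delta+o(1)\bigr)L.
\]
This is impossible if $\delta$ is smaller than an absolute constant and $n$ is large. Thus $m(e)\le2a(e)<2\delta$ for all $e$. The bound on $T$ follows from Lemma \ref{lem:median} and \eqref{eq:Bsmall}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first use the spectral gap of $P$ to control the traceless matrix $T_0=T-\frac LdI$.

\begin{lemma}\label{lem:gap}
We have $s|T_0|^2\le CD\|T\|$.
\end{lemma}
\begin{proof}
The operator $P-1$ preserves the spherical harmonics of degree two, and its eigenvalues there are at least $q-2$. These harmonics are the traceless quadratic forms, and their $L^2$ norm is a fixed multiple of the Hilbert--Schmidt norm. Hence there is a symmetric traceless matrix $A$ such that
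\[
 (P-1)(A\xi\cdot\xi)=T_0\xi\cdot\xi,\qquad |A|\le\frac{|T_0|}{q-2}.
\]
We have $\int|AR_i\xi|^2d\nu\le\|T\||A|^2$ and $\|T\|\ge L/d$. By \eqref{eq:cs}, \eqref{eq:D} and \eqref{eq:quadratic},
\[
 |T_0|^4=\Bigl(\int_ST_0\xi\cdot\xi\,d\nu\Bigr)^2\le4D\int_S\CC(A\xi\cdot\xi)\,d\nu\le\frac{CD\|T\|\,|T_0|^2}{\kappa Q}.
\]
Since $\kappa Q=2s$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:zero}, in proving \eqref{eq:main} we may assume $L>0$. Let $\delta$ be a small absolute constant, to be fixed below, and let $n\ge n(\delta)$. By Proposition \ref{prop:M} and \eqref{eq:NG}, we have $N\ge\frac12I$ and $G\ge\frac L2I$. Then \eqref{eq:KW} and \eqref{eq:D} give $|b|\le C\eps D$.

Let $\{f\}$ be an orthonormal basis of eigenvectors of $M$, and put $e_f=-qN^{-1}Mf$. Since $\tr M=1$,
\[
 \sum_f\bigl(|e_f|+|e_f|^2\bigr)\le C.
\]
Completing the square gives
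\[
 -4Te_f\cdot f-Ge_f\cdot e_f\le4\,G^{-1}Tf\cdot Tf.
\]
We sum \eqref{eq:second} over the basis, and use \eqref{eq:linear} and $\int\xi\,d\mu=0$. The result is
\begin{equation}\label{eq:trace}
 (q-2)(\Lambda-L)\le4s\eps\tr(TG^{-1}T)+C\eps\delta D.
\end{equation}

By \eqref{eq:NG}, $\tr G=(Q-2s)L$. Thus the matrix $H=T-G/(Q-2s)$ is traceless. It is a linear combination, with bounded coefficients, of the matrices $R_i^{\mathsf T}T_0R_i$, so $|H|\le C|T_0|$. Therefore, by Lemma \ref{lem:gap} and Proposition \ref{prop:M},
\[
 \tr(TG^{-1}T)=\frac L{Q-2s}+\tr(HG^{-1}H)\le\frac L{Q-2s}+\frac{C|T_0|^2}L\le\frac L{Q-2s}+\frac{C\delta D}s.
\]
Now $4s/(Q-2s)=q-2$ and $\Lambda-L=D+\eps L$. Hence the terms containing $L$ cancel in \eqref{eq:trace}, and we are left with
\[
 (q-2)D\le C\eps\delta D\le C\delta\,(q-2)D.
\]
Fix $\delta$ so that $C\delta<1$, and set $n_0=n(\delta)$. Then $D=0$. By \eqref{eq:D}, $L=1$ and $\Lambda=2^\kappa$. This proves \eqref{eq:main}.

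\medskip

Suppose that equality holds for $v$, with $\|v\|_q=1$. Then $|v|$ is also a minimizer and $\D(v)=\D(|v|)$. The argument above applies to the constant sequence $u_i=|v|$, for which $L>0$. It gives $\D(v)=D=0$, so $v$ is constant. Conversely, constants give equality. They also show that the coefficient of $\|u\|_2^2$ cannot be lowered.

Finally, fix a unit vector $e$ and let $U_t=J_{te}^{1/q}$. By conformal invariance, $\|U_t\|_q=1$ and $PU_t=U_t^{q-1}$. As $t\to\infty$, the measures $U_t^q\sigma$ concentrate at $-e$, and $\|U_t\|_2\to0$. The even functions $v_t(\xi)=U_t(\xi)+U_t(-\xi)$ satisfy \eqref{eq:center} and $\|v_t\|_q^q\ge2$. H\"older's inequality on the two hemispheres gives
\[
 \int_Sv_tPv_t\,d\sigma=2+2\int_SU_t(\xi)^{q-1}U_t(-\xi)\,d\sigma\longrightarrow2.
\]
Hence the coefficient of $\D(u)$ in any inequality of the form \eqref{eq:main} is at least $2^{2/q-1}=2^{-2s/Q}$. The proof is complete.
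\end{proof}

\end{document}
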